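\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{A short proof of the rainbow Dirac theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Dirac's theorem, minimum degree at least $n/2$ forces a Hamilton cycle in a graph on $n$ vertices. Coulson and Perarnau proved that, for some $\mu>0$, the cycle can be chosen rainbow in every edge-colouring that uses each colour at most $\mu n$ times. We give a short proof of their result which relies only on Dirac's theorem and Chebyshev's inequality. It applies equally to arbitrary conflicts between pairs of edges, and so answers a question of Behague, Di Braccio, Granet and Lo.
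\end{abstract}

\section{Introduction}

The study of rainbow subgraphs has its roots in the search for transversals of Latin squares. A subgraph of an edge-coloured graph is \emph{rainbow} if its edges have distinct colours, and the colouring is \emph{$k$-bounded} if every colour class has at most $k$ edges. In this language, a theorem of Erd\H{o}s and Spencer~\cite{ES} on Latin transversals gives a rainbow perfect matching in every $\frac{n-1}{16}$-bounded colouring of $K_{n,n}$. For Hamilton cycles in $K_n$, Hahn and Thomassen~\cite{HT} handled colour classes of size $o(n^{1/3})$, and Albert, Frieze and Reed~\cite{AFR} reached linear size.

Completeness of the host graph is not needed. Call a graph on $n\geq 3$ vertices a \emph{Dirac graph} if its minimum degree is at least $n/2$. Dirac~\cite{Dirac} proved that every such graph has a Hamilton cycle, and Coulson and Perarnau obtained the following rainbow version.

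\begin{theorem}[Coulson and Perarnau~\cite{CP}]\label{thm:rainbow}
For some $\mu>0$ and all sufficiently large $n$, every Dirac graph on $n$ vertices with a $\mu n$-bounded edge-colouring has a rainbow Hamilton cycle.
\end{theorem}

Their proof divides Dirac graphs into robust expanders and two extremal families, following K\"uhn, Lapinskas and Osthus~\cite{KLO}. The extremal families are treated by switchings and two forms of the local lemma. The expanders require the regularity lemma, a Hamiltonicity theorem for robust expanders and the rainbow blow-up lemma of Glock and Joos~\cite{GJ}.

Here we give an elementary proof, in a more general setting. A \emph{system of conflicts} for a graph $G$ is a set of unordered pairs of distinct edges of $G$, and two edges \emph{conflict} if they form one of these pairs. The system is \emph{$k$-bounded} if each edge conflicts with at most $k$ others. A subgraph, or a set of edges, is \emph{conflict-free} if no two of its edges conflict.

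\begin{theorem}\label{thm:main}
Let $\mu=10^{-36}$. Every Dirac graph on $n$ vertices with a $\mu n$-bounded system of conflicts has a conflict-free Hamilton cycle.
\end{theorem}

Theorem~\ref{thm:rainbow} is the case in which edges conflict when they have the same colour. Krivelevich, Lee and Sudakov~\cite{KLScompatible} proved, with a better constant, the case in which conflicting edges always share a vertex. Behague, Di Braccio, Granet and Lo~\cite[Question~8.2]{BDGL} asked for a common generalisation of these two results, and Theorem~\ref{thm:main} provides it. For minimum degree $(1/2+\eps)n$, with $\mu$ depending on $\eps$, general conflicts are covered by recent work of Aigner-Horev, Hefetz and Person~\cite{AHP} on pseudorandom graphs. We have not optimised $\mu$. An example in~\cite{CP} shows that it cannot exceed $1/8$.

We keep the framework that Coulson and Perarnau use for extremal graphs (see also~\cite{CPmatch}): protect a small set of edges, and show that every other edge of a Hamilton cycle can be switched out in quadratically many ways. The main new point is that these switchings already deal with all non-extremal Dirac graphs. If a single edge of a single Hamilton cycle has few switchings, then a direct comparison of neighbourhoods shows that the graph is extremal (Lemma~\ref{lem:tricho}). This removes expansion, regularity and the blow-up lemma from the proof. In the extremal case, one round of random sampling finds the protected edges (Lemma~\ref{lem:sample}). A single count then supplies both an initial Hamilton cycle and its switchings, for the two families at once (Lemma~\ref{lem:count}). The only results used without proof are Dirac's theorem and Chebyshev's inequality.

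\medskip

We write $d(v)$ for the degree of $v$ in $G$, $e(A)$ for the number of edges of $G$ inside $A$, and $e(A,B)$ for the number between disjoint sets $A$ and $B$. Adjacency in $G$ is denoted by $u\sim v$, minimum and maximum degree by $\delta$ and $\Delta$, and $[n]=\{1,\dots,n\}$. Throughout,
\[
\gamma=10^{-7},\qquad \beta=10^{-16},\qquad \mu=10^{-36}.
\]
In Sections~\ref{sec:switch}--\ref{sec:extremal}, all graphs have the same vertex set $V$, of size $n\geq 1/\mu$, unless they are induced subgraphs.

\section{A switching lemma}\label{sec:switch}

Our switchings exchange three edges of a cycle. They are essentially those of~\cite{CP}, and each can be viewed as two P\'osa rotations~\cite{Posa} followed by closing the path. For every pair $e$ of vertices, fix which of its ends is called $x$ and which is called $y$.

\begin{defn}\label{def:switch}
Let $H$ be a cycle with vertex set $V$ and let $e=xy\in E(H)$. Label the vertices $1,\dots,n$ along the path $H-e$, with $x=1$ and $y=n$. For $i\in[n-1]$ put $J_i=[n]\sm\{i,i+1\}$, and for $j\in J_i$ put
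\[
j'=j-1\ \text{ if } j>i,\qquad j'=j+1\ \text{ if } j<i.
\]
The \emph{switching $(i,j)$ of $H$ at $e$}
\[
\text{removes }\ \{1,n\},\ \{i,i+1\},\ \{j,j'\}\quad\text{ and then adds }\ \{1,i+1\},\ \{i,j\},\ \{j',n\}.
\]
Given a graph $G$ and a set $Z\subseteq E(H)$, the switching is \emph{admissible} for $(G,Z)$ if the three added pairs are edges of $G$ and no removed edge lies in $Z$.
\end{defn}

The removal leaves three paths, possibly single vertices, and the added edges join them into the spanning cycle
\begin{align*}
&(i+1,\dots,j-1),\ (n,\dots,j),\ (i,\dots,1) &&\text{if } j>i,\\
&(i+1,\dots,n),\ (j+1,\dots,i),\ (j,\dots,1) &&\text{if } j<i.
\end{align*}
We allow a removed edge to be added back, and we do not require $H\subseteq G$. Note that, for each fixed $i$,
\begin{equation}\label{eq:bij}
j\mapsto j' \text{ is a bijection from } J_i \text{ to } \{2,\dots,n-1\}.
\end{equation}

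The next lemma is a version for conflicts of the switching lemma in~\cite[Section~3]{CP}. Its proof is the usual induction behind the lopsided local lemma~\cite{ES}, written as a count in the manner of Rosenfeld~\cite{Ros}.

\begin{lemma}\label{lem:switch}
Let $G$ be a graph with a $\mu n$-bounded system of conflicts, and let $Z$ be a set of edges of $G$ that take part in no conflict. Suppose that some Hamilton cycle of $G$ contains $Z$, and that every such cycle $H$ has at least $\beta n^2$ switchings admissible for $(G,Z)$ at each $e\in E(H)\sm Z$. Then $G$ has a conflict-free Hamilton cycle.
\end{lemma}

\begin{proof}
For $W\subseteq V$, let $\Omega_W$ be the set of Hamilton cycles $H$ of $G$ such that $Z\subseteq E(H)$ and $H[W]$ is conflict-free. Let $N_W(F)$ be the number of cycles in $\Omega_W$ that contain a given edge set $F$. We know that $\Omega_\emptyset\neq\emptyset$, and we want $\Omega_V\neq\emptyset$.

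Let $e=xy\notin Z$ be an edge with $x,y\notin W$, and let $F$ consist of at most one edge other than $e$. We first show that
\begin{equation}\label{eq:spread}
N_W(F\cup\{e\})\leq \frac{16}{\beta n}\,N_W(F).
\end{equation}
Take $H\in\Omega_W$ containing $F\cup\{e\}$. Of its admissible switchings $(i,j)$ at $e$, discard those for which $\{i,j\}$ conflicts with an edge of $H$ (at most $2\mu n^2$) and those which remove an edge of $F$ (at most $3n\leq 3\mu n^2$). At least $\beta n^2/2$ remain. Each gives a cycle $H'\in\Omega_W$ containing $F$, because the two added edges other than $\{i,j\}$ meet $e$ and so do not lie inside $W$.

Conversely, fix $H'$, and let $u,w,s,t$ be the vertices that were labelled $i+1,j',i,j$. Since $xu$, $wy$ and $st$ are edges of $H'$, there are at most $2\cdot2\cdot 2n=8n$ possibilities for $(u,w,s,t)$. Each determines $H$, by replacing these three edges with $xy$, $su$ and $tw$, and hence determines $(i,j)$. Double counting gives~\eqref{eq:spread}.

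We now prove, by induction on $|U|$, that
\begin{equation}\label{eq:half}
|\Omega_U|\geq \tfrac12|\Omega_{U\sm\{v\}}|\qquad\text{whenever } v\in U\subseteq V.
\end{equation}
A cycle in $\Omega_{U\sm\{v\}}\sm\Omega_U$ contains conflicting edges $e,f\subseteq U$ with $v\in e$. There are at most $\mu n^2$ such pairs $e,f$, and neither edge is in $Z$. Fix one pair and let $W=U\sm(e\cup f)$. This set arises from $U\sm\{v\}$ by deleting at most three vertices, so $\Omega_{U\sm\{v\}}\subseteq\Omega_W$ and, by induction, $|\Omega_W|\leq 8|\Omega_{U\sm\{v\}}|$. Two applications of~\eqref{eq:spread} give $N_W(\{e,f\})\leq (16/\beta n)^2|\Omega_W|$. Summing over the pairs,
\[
|\Omega_{U\sm\{v\}}\sm\Omega_U|\leq \mu n^2\cdot\frac{256}{\beta^2n^2}\cdot 8|\Omega_{U\sm\{v\}}|\leq\tfrac12|\Omega_{U\sm\{v\}}|,
\]
as $4096\mu\leq\beta^2$. This proves~\eqref{eq:half}, and therefore $|\Omega_V|\geq 2^{-n}|\Omega_\emptyset|>0$.
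\end{proof}

\section{A trichotomy from switchings}\label{sec:tricho}

A partition $V=A\uplus B$ defines two graphs, which we call \emph{templates}. The \emph{biclique} has all pairs between $A$ and $B$ as edges, and the \emph{two-clique} has all pairs inside $A$ or inside $B$. An edge of a template is \emph{missing} if it is not an edge of $G$. We say that $G$ is \emph{close} to a template if its parts differ in size by at most one and at most $\gamma n^2$ of its edges are missing.

The following lemma takes the place of the classification from~\cite{KLO}. Rotations were also used on non-extremal Dirac graphs by Krivelevich, Lee and Sudakov~\cite{KLSrobust,KLScompatible}. Our argument examines when the pigeonhole step in the standard proof of Dirac's theorem is nearly tight.

\begin{lemma}\label{lem:tricho}
Every Dirac graph $G$ satisfies at least one of the following:
\begin{enumerate}[label=(\roman*)]
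\item $G$ is close to a biclique;
\item $G$ is close to a two-clique;
\item every Hamilton cycle of $G$ has at least $\beta n^2$ switchings admissible for $(G,\emptyset)$ at each of its edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (iii) fails for a cycle $H$ and an edge $e$, and label the vertices as in Definition~\ref{def:switch}. As $d(1)\geq n/2$, there is a set $A\subseteq[n-1]$ of size $\lceil n/2\rceil$ with $1\sim i+1$ for all $i\in A$. Put $B=V\sm A$. For $i\in A$, let
\[
X_i=\{j\in J_i: j\sim i\},\qquad Y_i=\{j\in J_i: j'\not\sim n\}.
\]
The switching $(i,j)$ is admissible exactly when $j\in X_i\sm Y_i$, so $\sum_{i\in A}|X_i\sm Y_i|<\beta n^2$. Using~\eqref{eq:bij}, $1\sim n$ and $i\sim i+1$, we have
\[
|Y_i|=n-1-d(n)\leq n/2-1\leq d(i)-1=|X_i|.
\]
Thus $|Y_i\sm X_i|\leq|X_i\sm Y_i|$ and $d(i)\leq n/2+|X_i\sm Y_i|$, which gives
\begin{equation}\label{eq:sums}
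\sum_{i\in A}|X_i\triangle Y_i|\leq 2\beta n^2\qquad\text{and}\qquad \sum_{i\in A}d(i)\leq |A|\frac n2+\beta n^2.
\end{equation}

Call a pair $i<j$ in $A$ \emph{bad} if $j=i+1$, or $j\in X_i\triangle Y_i$, or $i\in X_j\triangle Y_j$. There are at most $n+2\beta n^2\leq3\beta n^2$ bad pairs. Every other pair $i<j$ in $A$ satisfies
\begin{equation}\label{eq:key}
i+1\not\sim n\quad\Longleftrightarrow\quad i\sim j\quad\Longleftrightarrow\quad j-1\not\sim n.
\end{equation}
So adjacency inside $A$ is almost always decided by the smaller end alone, and also by the larger end alone. We deduce that it is almost constant.

Let $\eps=\sqrt\beta=10^{-8}$. Among the $\lceil\eps n\rceil$ smallest elements of $A$, some $i_0$ is the smaller member of at most $3\eps n$ bad pairs. Applying~\eqref{eq:key} to the pairs $i_0<j$, we see that all but at most $5\eps n$ elements $j\in A$ satisfy
\[
j-1\not\sim n\quad\Longleftrightarrow\quad i_0+1\not\sim n.
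\]
By~\eqref{eq:key} again, all but at most $5\eps n\cdot n/2+3\beta n^2\leq3\eps n^2$ pairs $i<j$ in $A$ satisfy
\[
i\sim j\quad\Longleftrightarrow\quad i_0+1\not\sim n.
\]

If $i_0+1\sim n$, then $e(A)\leq3\eps n^2$. Hence $e(A,B)\geq|A|n/2-6\eps n^2\geq|A||B|-\gamma n^2$, and (i) holds.

Otherwise, at most $3\eps n^2$ pairs in $A$ are non-edges, and~\eqref{eq:sums} gives
\[
e(A,B)=\sum_{i\in A}d(i)-2e(A)\leq|A|\Big(\frac n2-|A|+1\Big)+\beta n^2+6\eps n^2\leq7\eps n^2.
\]
Then $2e(B)\geq|B|n/2-7\eps n^2\geq|B|^2-7\eps n^2$, so at most $4\eps n^2$ pairs in $B$ are non-edges. As $7\eps\leq\gamma$, (ii) holds.
\end{proof}

\section{A technical lemma}\label{sec:tec}

If $G$ is close to a biclique, we may have to protect linearly many edges, and their conflicts must not use up the edges at any vertex. We choose them by random sampling. The deletion rule~\ref{M2} below is the ``alteration by sorting'' used for packing integer programs by Chekuri, Quanrud and Torres~\cite{CQT}; see also Bansal, Korula, Nagarajan and Srinivasan~\cite{BKNS}.

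\begin{lemma}\label{lem:sample}
Let $G$ be a graph with a $\mu n$-bounded system of conflicts, and let $Q$ be a subgraph with $\Delta(Q)\leq n/100$. Then $Q$ contains a conflict-free matching $M$ of size at least $8|E(Q)|/n$ such that every vertex lies in at most $37\mu n$ edges of $G$ that conflict with an edge of $M$.
\end{lemma}

\begin{proof}
For $f\in E(Q)$ and $v\in V$, let $c_f(v)$ be the number of edges of $G$ at $v$ that conflict with $f$. Then
\[
c_f(v)\leq\mu n,\qquad \sum_{v}c_f(v)\leq2\mu n,\qquad \sum_{f}c_f(v)\leq\mu n^2.
\]
Form $R\subseteq E(Q)$ by taking each edge independently with probability $p=16/n$. Let $L(f,v)$ be the sum of $c_g(v)$ over all $g\in R\sm\{f\}$ with $c_g(v)\leq c_f(v)$. Let $M$ consist of those $f\in R$ for which
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} no edge of $R\sm\{f\}$ meets $f$ or conflicts with $f$;
\item\label{M2} $L(f,v)\leq36\mu n$ for every $v\in V$.
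\end{enumerate}
By~\ref{M1}, $M$ is a conflict-free matching. Given $v$, choose $f\in M$ with $c_f(v)$ largest (if $M\neq\emptyset$). Then $\sum_{g\in M}c_g(v)\leq c_f(v)+L(f,v)\leq37\mu n$, as required.

It remains to show that $M$ can be large. Fix $f\in E(Q)$. Both conditions depend only on $R\sm\{f\}$, and~\ref{M1} fails with probability at most $p(n/50+\mu n)<1/3$. The variable $L(f,v)$ has mean at most $16\mu n$ and variance at most $\sum_g p\,c_g(v)c_f(v)\leq16\mu n\,c_f(v)$. By Chebyshev's inequality, \ref{M2} fails with probability at most
\[
\sum_v\frac{16\mu n\,c_f(v)}{(20\mu n)^2}\leq\frac2{25}.
\]
Hence $\bP(f\in M)\geq p/2$, and $\bE|M|\geq8|E(Q)|/n$.
\end{proof}

\section{Graphs which are close to a template}\label{sec:extremal}

This section treats cases (i) and (ii) of Lemma~\ref{lem:tricho} together.

\begin{theorem}\label{thm:extremal}
Let $G$ be a Dirac graph with a $\mu n$-bounded system of conflicts. If $G$ is close to a template, then $G$ has a conflict-free Hamilton cycle.
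\end{theorem}

We fix such a graph $G$ and its conflicts for the rest of the section.

\subsection{Adjusting the partition}

As in~\cite{CP}, we first move a few vertices to gain control of the degrees.

\begin{lemma}\label{lem:clean}
There is a template $K$, with parts $A$ and $B$, such that
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $0\leq|B|-|A|\leq17\gamma n$;
\item\label{A2} at most $18\gamma n^2$ edges of $K$ are missing;
\item\label{A3} $\delta(G\cap K)\geq(1/100-9\gamma)n$;
\item\label{A4} if $K$ is a biclique and $|B|-|A|\geq2$, then $\Delta(G[B])\leq n/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a template $K$ to which $G$ is close. In either type of template, moving a vertex to the other part exchanges its neighbours and its non-neighbours in $K$.

Let $X$ be the set of vertices of degree less than $n/5$ in $G\cap K$. Each lies in at least $n/4$ missing edges, so $|X|\leq8\gamma n$. Each also lies in at least $3n/10$ edges of $G$ outside $K$. Move every vertex of $X$ to the other part. Now $\delta(G\cap K)\geq n/5-8\gamma n$, and we may name the parts so that~\ref{A1} holds.

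If $K$ is a biclique, repeat the following step for as long as possible: if $|B|-|A|\geq2$ and some vertex of $B$ has more than $n/100$ neighbours in $B$, move it to $A$. This preserves~\ref{A1} and, after at most $9\gamma n$ steps, achieves~\ref{A4}. A vertex has degree more than $n/100$ in $G\cap K$ just after its step, and each step lowers any other degree by at most one, so~\ref{A3} holds. In total at most $17\gamma n$ moves were made, each creating at most $n$ missing edges, which gives~\ref{A2}.
\end{proof}

\subsection{Choosing the protected set \texorpdfstring{$Z$}{Z}}

Fix $K$ as in Lemma~\ref{lem:clean}. The protected edges will join its two cliques, or make up for the imbalance of the biclique.

\begin{lemma}\label{lem:Z}
There is a conflict-free set $Z\subseteq E(G)$ with $|Z|\leq17\gamma n$ such that
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $K+Z$ has a Hamilton cycle containing $Z$;
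\item\label{Z2} every vertex lies in at most $37\mu n$ edges of $G$ that conflict with an edge of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that~\ref{Z2} is automatic when $|Z|\leq2$.

Suppose that $K$ is a two-clique. It suffices to find two disjoint edges of $G$ between $A$ and $B$ that do not conflict. As $|A|\leq n/2$, every vertex of $A$ has a neighbour in $B$. If each has at least two, let $ab$ be any edge with $a\in A$ and $b\in B$; then every vertex of $A\sm\{a\}$ has a neighbour in $B\sm\{b\}$. Otherwise, let $a\in A$ have a unique neighbour $b\in B$. This forces $|A|=|B|=n/2$, so every vertex of $B\sm\{b\}$ has a neighbour in $A\sm\{a\}$. In both cases at least $|A|-1>\mu n$ edges between $A$ and $B$ are disjoint from $ab$, and one of them does not conflict with $ab$.

Suppose that $K$ is a biclique, and let $m=|B|-|A|$. Every vertex of $B$ has at least $n/2-|A|=m/2$ neighbours in $B$, so $e(B)\geq mn/8$. If $m\leq1$, let $Z$ consist of any $m$ edges of $G[B]$. If $m\geq2$, then~\ref{A4} allows us to apply Lemma~\ref{lem:sample} with $Q=G[B]$, and we let $Z$ consist of $m$ edges of the resulting matching. Contracting the edges of $Z$ turns $K+Z$ into a balanced complete bipartite graph, and any Hamilton cycle of that graph yields~\ref{Z1}.
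\end{proof}

Let $\hat G$ consist of $Z$ and of those edges of $G\cap K$ that conflict with no edge of $Z$. Then $\hat G\subseteq K+Z$, and no edge of $Z$ takes part in a conflict within $\hat G$. By~\ref{A2}, \ref{A3} and~\ref{Z2},
\begin{equation}\label{eq:hat}
\delta(\hat G\cap K)\geq(1/100-10\gamma)n\qquad\text{and}\qquad|E(K)\sm E(\hat G)|\leq18\gamma n^2+|Z|\mu n\leq19\gamma n^2.
\end{equation}

\subsection{Counting the switchings}

We count switchings for Hamilton cycles of $K+Z$, and not just those of $\hat G$. This will also prove that $\hat G$ is Hamiltonian.

\begin{lemma}\label{lem:count}
Let $H$ be a Hamilton cycle of $K+Z$ containing $Z$, and let $e\in E(H)\sm Z$. Then $H$ has at least $\beta n^2$ switchings at $e$ that are admissible for $(\hat G,Z)$.
\end{lemma}

\begin{proof}
Label the vertices as in Definition~\ref{def:switch}. In $\hat G\cap K$, choose a neighbour $u$ of $1$ and a neighbour $w\neq1$ of $n$, neither of which is covered by $Z$. By~\eqref{eq:hat} and $|Z|\leq17\gamma n$, there are at least $n/200$ choices for each. By~\eqref{eq:bij}, there is a unique switching $(i,j)$ with $i+1=u$ and $j'=w$, and different choices of $(u,w)$ give different switchings.

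This switching removes no edge of $Z$, so the three removed edges lie in $K$. Therefore $i,u,1,n,w,j$ is a walk of length five in $K$. In either type of template, distinct vertices joined by a walk of odd length are adjacent, so $\{i,j\}\in E(K)$. The other two added edges lie in $\hat G$ by the choice of $u$ and $w$. Hence the switching is admissible unless $\{i,j\}\in E(K)\sm E(\hat G)$. By~\eqref{eq:hat}, this leaves at least $(n/200)^2-38\gamma n^2\geq\beta n^2$ admissible switchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
By~\ref{Z1}, some Hamilton cycle of $K+Z$ contains $Z$. Choose one with the fewest edges outside $\hat G$. If it had such an edge $e$, then $e\notin Z$, and an admissible switching at $e$ given by Lemma~\ref{lem:count} would contradict this choice. So $\hat G$ has a Hamilton cycle containing $Z$. By Lemma~\ref{lem:count}, $\hat G$ and $Z$ satisfy the remaining hypothesis of Lemma~\ref{lem:switch}, which gives a conflict-free Hamilton cycle in $\hat G\subseteq G$.
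\end{proof}

\section{Proof of Theorems~\ref{thm:rainbow} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Dirac's theorem, the given graph $G$ has a Hamilton cycle. If $n<1/\mu$, there are no conflicts and we are done. Otherwise apply Lemma~\ref{lem:tricho}. In cases (i) and (ii) the result is Theorem~\ref{thm:extremal}, and in case (iii) it is Lemma~\ref{lem:switch} with $Z=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
Let two distinct edges conflict when they have the same colour. This system is $\mu n$-bounded, and its conflict-free subgraphs are exactly the rainbow ones, so Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
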